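# Modeling electricity loads in continuous time: how many factors are needed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how many Ornstein-Uhlenbeck factors are needed to reproduce a given ARMA($p,q$) model exactly at the sampling times. When moving average roots approach the unit circle, the least number of factors is of order $\log(1/\varepsilon)$, where $\varepsilon$ is the minimum of the spectral density. For simple roots at comparable distances from the circle we find the exact constant, a ratio of complete elliptic integrals. It equals $1/\pi$ for one such root and $q=p-1$. The same law holds for returns of an integrated process when the roots stay away from $1$.

## 1 Introduction

Load forecasts are usually made with discrete time series, while energy derivatives are usually priced in continuous time. Weron, Kozłowska and Nowicka-Zagrajek [1] compared the two approaches on Californian load returns. The Vasicek model had a mean absolute forecast error of 0.565, against 0.355 for an ARMA(3,3) model. They attributed the gap to the AR(1) structure of the sampled diffusion. Later work used continuous-time ARMA (CARMA) processes for electricity prices [2,3]. These are linear functions of Ornstein-Uhlenbeck processes in several dimensions.

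Whether an ARMA process is a sampled CARMA process is known as the embedding problem [4–6]. Criteria for embedding are discussed in [7–10]. The closest result to ours is due to Brockwell and Brockwell [11]: if the moving average polynomial has a root on the unit circle, then no CARMA process of any order will do. Roots near the circle arise naturally when loads are differenced by day or by week. We know of no estimate, from above or below, of the order required in this situation.

In the next Sections we determine this order asymptotically. The upper bound uses multipoint Padé approximation and weighted potential theory, in the manner of Gonchar, López Lagomasino and Rakhmanov [12,13]. The lower bound uses Baernstein's star function [14]. These tools are classical. What is new is their use in the embedding problem and the matching bounds that result.

## 2 Preparation of the spectra

An $N$-factor model is a stationary process $\mathbf c^\top Z_t$, where
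$$dZ_t=AZ_t\,dt+\Gamma\,dB_t,\qquad Z_t\in\mathbb R^N,\tag{1}$$
$A$ is stable and $B$ is a vector Brownian motion. Its spectral density $g$ is an even rational function of degree at most $2N$. It is nonnegative and bounded on $\mathbb R$ and vanishes at infinity. By spectral factorization every such function comes from a model (1), in fact from a CARMA process of order at most $N$.

An ARMA process with real polynomials $\phi,\theta$ of degrees $p,q$ has spectral density
$$f(z)=\frac{\theta(e^{iz})\theta(e^{-iz})}{\phi(e^{iz})\phi(e^{-iz})}.$$
The two processes have the same autocovariances at integer lags, and hence the same linear forecasts, exactly when
$$\sum_{m\in\mathbb Z}g(x+2\pi m)=f(x).\tag{2}$$
Let $\mathcal N(f)$ be the least $N$ for which (2) can be achieved. With $K$ the complete elliptic integral of the first kind, as a function of the modulus, put
$$\kappa(r,d)=\frac{K(\sin\vartheta)}{\pi K(\cos\vartheta)},\qquad \vartheta=\frac{\pi r}{2(r+d)}.\tag{3}$$

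**Theorem 1.** *Let $d=p-q\ge1$ and let $(\phi_j,\theta_j)\to(\phi,\theta)$, all these pairs having degrees $p,q$. Assume that $\phi$ has no zeros in the closed unit disc, that $\theta(0)\ne0$, and that $\theta$ has $r\ge1$ zeros on the unit circle, counted with multiplicity. Assume that $\theta_j$ has no zeros on the circle, and put $\alpha_j=\log(1/\min_{\mathbb R} f_j)$.*

*(a) We have $\limsup \mathcal N(f_j)/\alpha_j\le\kappa(r,d)$.*

*(b) If $f_j\le e^{-(1-o(1))\alpha_j}$ at $s$ real frequencies with distinct limits modulo $2\pi$, then $\liminf \mathcal N(f_j)/\alpha_j\ge\kappa(s,d)$.*

Part (b) always applies with $s=1$, so $\mathcal N(f_j)$ is always of order $\alpha_j$. Suppose that the $r$ zeros are simple and that the corresponding zeros of $\theta_j$ lie at distances $\delta_j^{1+o(1)}$ from the circle. Then we can take $s=r$, and
$$\mathcal N(f_j)\sim\kappa(r,d)\,\alpha_j\sim2\kappa(r,d)\log(1/\delta_j).$$
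For example, an ARMA(2,1) model with $\theta_j(z)=1-(1-\delta_j)z$ needs asymptotically $\frac2\pi\log(1/\delta_j)$ factors.

From now on we drop the index $j$. All statements are for large $j$, and constants $C$ do not depend on $j$. There is a fixed $y_0$ such that, for $\operatorname{Im}z\ge y_0$, $f$ is a power series in $e^{iz}$ with
$$f(z)=b\,e^{idz}+\dots,\qquad |b|\asymp1,\qquad |f(z)|\asymp e^{-d\operatorname{Im}z}.\tag{4}$$

For $X,Y>0$ with $Y/X=\tan\vartheta$ let $\Phi(z)=[(X^2-z^2)(Y^2+z^2)]^{-1/2}$, with the principal root. Then $\operatorname{Re}\Phi>0$ in the open first quadrant. Elementary substitutions give
$$I_1=\int_0^X\Phi(x)\,dx=\frac{K(\cos\vartheta)}{\sqrt{X^2+Y^2}},\qquad I_2=\int_0^Y\Phi(iy)\,dy=\frac{K(\sin\vartheta)}{\sqrt{X^2+Y^2}},$$
$$\int_0^Xx\Phi(x)\,dx=\frac\pi2-\vartheta,\qquad\int_0^Yy\Phi(iy)\,dy=\vartheta.\tag{5}$$

The first lemma describes the logarithmic profile of an optimal density.

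**Lemma 1.** *There are $X,Y>0$ and even positive measures $\sigma$ on $\mathbb R$ and $\mu$ on $[-Y,Y]$, of masses $2\kappa$ and $\kappa=\kappa(r,d)$, with the following properties. The density of $\sigma$ equals $r/\pi$ on $[-X,X]$, and that of $\mu$ is bounded below near $0$. The functions*
$$L(z)=\int_0^\infty\log\Big|1-\frac{z^2}{t^2}\Big|\,d\sigma(t),\qquad\ell(z)=\int\log|z-is|\,d\mu(s)$$
*are continuous, and $U=L-2\ell+2\ell(0)$ satisfies:*

- *$U'<0$ on $(0,X)$, $U=-1$ on $[X,\infty)$, and $U(z)\to-1$ as $z\to\infty$;*
- *$U(iy)\ge-d|y|$, with equality for $|y|\le Y$.*

*Proof.* Take $\vartheta$ from (3), put $a=2(r+d)/\pi$, and fix the scale of $X,Y$ by $aXYI_1=1$. In the first quadrant define $U$ by $U(0)=0$ and
$$U_x-iU_y=-a\operatorname{artanh}\zeta(z)-ir,\qquad\zeta(z)=\frac YX\Big(\frac{X^2-z^2}{Y^2+z^2}\Big)^{1/2}.$$
Extend $U$ evenly in $x$ and $y$. The function $\zeta$ takes values in the fourth quadrant, and its boundary values give the following.

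| Boundary piece | Values of $\zeta$ | Gradient of $U$ |
|---|---|---|
| $(0,X)$ | $(0,1)$ | $U_x<0,\ U_y=r$ |
| $(X,\infty)$ | $-i(0,\tan\vartheta)$ | $U_x=0,\ 0<U_y<r$ |
| $i(0,Y)$ | $(1,\infty)$ | $U_x<0,\ U_y=-d$ |
| $i(Y,\infty)$ | $-i(\tan\vartheta,\infty)$ | $U_x=0,\ -d<U_y<0$ |

The gradient has a logarithmic singularity at $0$. It is $O(|z|^{-2})$ at infinity, because $a\vartheta=r$. Integration by parts gives
$$\int_0^X\operatorname{artanh}\zeta(x)\,dx=XYI_1,\qquad\int_0^Y\operatorname{artanh}\frac1{\zeta(iy)}\,dy=XYI_2.$$
The first identity yields $U(X)=-1$.

Put $d\sigma=U_y(x,0+)\,dx/\pi$ and $d\mu=|U_x(0+,y)|\,dy/2\pi$. The second identity shows that $\mu$ has mass $I_2/(\pi I_1)=\kappa$. Placing $\mu$ on the imaginary axis, we have $\Delta U=2\pi(\sigma-2\mu)$. There is no flux at infinity, so $\sigma$ has mass $2\kappa$. Finally, $U-L+2\ell$ is harmonic in the plane with at most logarithmic growth, so it is constant. ∎

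## 3 Modeling with multi-factor Ornstein-Uhlenbeck processes

Here we prove part (a). We build a function $G$ that is close to $f(\cdot+\pi)$ on the positive axis and close to $0$ on the negative axis. The difference $G(x+\pi)-G(x-\pi)$ then satisfies (2) by telescoping. The work lies in making it rational and nonnegative.

Fix $\eta\in(0,1/4)$ and put $\beta=\alpha/(1-4\eta)$ and $F(z)=f(z+\pi)$. The function $F$ is even and $2\pi$-periodic.

**The weight.** Choose $c\in(0,1/2)$ so that the limiting numerator and denominator of $F$ have no zeros with $0<|\operatorname{Re}z|\le2c$. Let $\Pi$ be the quotient of monic polynomials having the same zeros and poles as $F$ in $|\operatorname{Re}z|\le c$. It is even, of bounded degree, and positive on $\mathbb R$.

The $r$ zeros of $\theta_j$ that approach the circle produce a set $\Lambda$ of zeros of $F$. Counted with multiplicity, $\Lambda$ consists of $2r$ progressions with step $2\pi$. They approach the real axis without lying on it, and $\Lambda=-\Lambda=\overline\Lambda$. For $1\le k\le\beta\sigma((X,\infty))$ define $t_k$ by $\sigma((X,t_k/\beta])=(k-\frac12)/\beta$. Put
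$$\omega(z)=\prod_{\substack{a\in\Lambda\\ c<\operatorname{Re}a\le X\beta}}\Big(1-\frac{z^2}{a^2}\Big)\prod_k\Big(1-\frac{z^2}{t_k^2}\Big),\qquad\Omega=\Pi\omega,\qquad W=\frac F\Omega.$$

Then $\Omega>0$ on $[-X\beta,X\beta]$, and $W$ is analytic in $|\operatorname{Re}z|\le c$. The function $\omega(iy)$ increases with $|y|$. It lies between $1$ and $e^{C|y|}$, since $\omega$ has at most $Ct$ zeros of modulus below $t$. Together with (4) this gives
$$C^{-1}e^{-C|y|}\le W(iy)\le Ce^{-|y|/2},\qquad W(iy')\le CW(iy)\quad\text{for }|y'|\ge|y|.\tag{6}$$
The product over $\Lambda$ converges locally uniformly as $j\to\infty$, and the product over $k$ tends to $1$. All zeros of $F$ near a bounded real interval cancel in $W$. Hence $W$ converges locally uniformly, on both axes, to a positive function.

By Lemma 1, $\Omega(z)=O(|z|^{2\kappa\beta+C})$ at infinity. Choose an even $n=\kappa\beta+O(1)$ such that $\Omega(z)=O(|z|^{2n-2})$. Let
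$$P(z)=\prod_{k=1}^n\frac{z-iy_k}{\beta}$$
be such that $P(iy)$ is orthogonal to all polynomials of lower degree for the weight $W(iy)\,dy$. The $y_k$ are real, simple, nonzero and symmetric about $0$.

**The candidate density.** For $\operatorname{Re}z\ne0$ define
$$\lambda(z)=\frac1{2\pi P(z)^2}\int_{\mathbb R}\frac{P(iy)^2W(iy)}{z-iy}\,dy,\qquad E=\Omega\lambda,\qquad G=F\,\mathbf 1_{\{\operatorname{Re}z>0\}}-E.$$
Write
$$P(z)^2-P(iy)^2=P(z)\,[P(z)-P(iy)]+P(iy)\,[P(z)-P(iy)].$$
After division by $z-iy$, the last term integrates to zero by orthogonality. So $\lambda$ differs from $\frac1{2\pi}\int W(iy)(z-iy)^{-1}dy$ by a polynomial divided by $P$. This Cauchy integral jumps by $W$ across the imaginary axis, and $\Omega W=F$. Thus $G$ is meromorphic in the plane, with at most simple poles contributed by the zeros of $P$. Put
$$g_0(z)=G(z+\pi)-G(z-\pi).$$

Outside the strip $|\operatorname{Re}z|\le\pi$ the terms containing $F$ cancel or are absent. Hence $g_0$ has at most $2n+C$ poles. For fixed $j$ the integral in $\lambda$ is bounded; near the imaginary axis this follows by shifting the contour by $c/2$. Therefore $E=O(|z|^{-2})$, and by (4) $g_0\to0$ at infinity. So $g_0$ is rational of degree at most $2n+C$. It is even because $G(z)+G(-z)=F(z)$, and it satisfies (2) by telescoping.

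For $x>0$ put $S(x)=E(x)/F(x)=\lambda(x)/W(x)$. Then
$$g_0(x)=\begin{cases}f(x)\,[1-S(\pi+x)-S(\pi-x)],&0\le x<\pi,\\ f(x)\,[S(x-\pi)-S(x+\pi)],&x>\pi.\end{cases}\tag{7}$$

We need three properties of $\lambda$. First, for $x>0$,
$$\lambda(x)=\min_T\frac1{2\pi T(x)^2}\int T(iy)^2\frac{x\,W(iy)}{x^2+y^2}\,dy,\tag{8}$$
where $T$ ranges over even real polynomials of degree at most $n$ with $T(x)\neq0$. Indeed, if $T(x)=P(x)$, then $T-P$ is divisible by $z^2-x^2$, so the cross term vanishes by orthogonality. The minimum is thus attained at $P$.

Next, for $0<x<x'$,
$$\frac{\lambda(x')}{\lambda(x)}\le\frac{x'}x\prod_{k=1}^n\frac{x^2+y_k^2}{x'^2+y_k^2},\qquad\lambda(x')\le C\lambda(x).\tag{9}$$
The first inequality is immediate from (8) with $T=P$. For the second, apply (8) at $x'$ with $T(z)=P(zx/x')$, rescale $y$ and use (6).

Finally,
$$\#\{k:|y_k|\le1\}\to\infty.\tag{10}$$
To see this, note that the Gauss quadrature measure on the $y_k$ has the same moments as $W(iy)\,dy$ up to order $2n-1$. By (6) these moments converge to those of the limiting weight. That weight has exponential tails, so its moments determine it. The quadrature measures therefore converge weakly to a measure with positive density, and every fixed interval eventually contains a node.

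We shall also use the Nikolskii inequality: for a real polynomial $Q$ of degree $n$ and an interval $\mathcal I$,
$$\max_{\mathcal I}Q^2\le(n+1)^2|\mathcal I|^{-1}\int_{\mathcal I}Q^2.\tag{11}$$

**Lemma 2.** *(i) $S\le2/3$ on $(0,\pi]$ and $S\le1/6$ on $[\pi,2\pi]$. (ii) $S(x+2\pi)\le S(x)/2$ for $0<x\le10$. (iii) $S\ge e^{-C\sqrt\beta}$ on $(0,1]$.*

*Proof.* (i) With $T=1$, (8) bounds $\lambda(x)$ by half the Poisson integral of $W$. This bound tends to $W(0)/2$ as $x\to0$, uniformly in $j$. So $S\le2/3$ on some fixed interval $(0,2x_1]$ with $x_1<1$. By (9) and (10), $\lambda(2x_1)/\lambda(x_1)\to0$, and hence $\lambda\to0$ uniformly on $[2x_1,\infty)$. Since $1/W$ is bounded on $[0,2\pi]$, (i) follows.

(ii) By (9) and (10), uniformly for $0<x\le10$,
$$\lambda(x+2\pi)\le C\lambda(x+2)=o(1)\lambda(x+1)\le o(1)\lambda(x).$$
The ratio $W(x)/W(x+2\pi)$ is bounded there.

(iii) The Bernstein–Walsh inequality gives $P(1)\le e^{n/\sqrt\beta}\max_{|y|\le\sqrt\beta}|P(iy)|$. Restrict the integral for $\lambda(1)$ to $|y|\le\sqrt\beta$ and use (6) and (11). This gives $\lambda(1)\ge e^{-C\sqrt\beta}$. Now apply (9) and the boundedness of $W$ on $[0,1]$. ∎

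Fix $0<\xi_1<\xi_2<X$ with $U(\xi_1)<-1+\eta$.

**Lemma 3.** *(i) $|E(x)|\le x^{-2}e^{-(1-2\eta)\beta}$ for $x\ge\xi_1\beta$. (ii) $\beta^{-1}\log|P(\beta z)|\to\ell(z)$ locally uniformly in $\operatorname{Re}z>0$.*

*Proof.* Take an even polynomial $T(z)=\prod_{k=1}^n(z/\beta-is_k)$ with $s_k\in[-Y,Y]$ and $\beta^{-1}\sum\delta_{s_k}\to\mu$. The zeros of $\omega(\beta z)$, each given mass $1/\beta$, converge weakly to $\sigma$. By the principle of descent [15] and the continuity of $\ell$ and $L$,
$$\beta^{-1}\log|T(\beta z)|\le\ell(z)+o(1),\qquad\beta^{-1}\log|\omega(\beta z)|\le L(z)+o(1),$$
uniformly on compact sets. Both are equalities away from the respective supports. (The normalizing sum $\beta^{-1}\sum\log|a/\beta|$ in $\omega$ is a Riemann sum over progressions with $|a|>c$, and so converges.) Since $\omega(iy)$ is monotone in $|y|$, the convergence for $\omega$ is uniform on bounded parts of the imaginary axis. Thus, uniformly for bounded $s$,
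$$\beta^{-1}\log W(i\beta s)\to-d|s|-L(is)=2\ell(0)-2\ell(is)-[U(is)+d|s|].\tag{12}$$
The bracket is nonnegative by Lemma 1. Large $|s|$ contribute negligibly by (6), because $|T(i\beta s)|\le(|s|+Y)^n$. Hence
$$J:=\int T(iy)^2W(iy)\,dy\le e^{\beta(2\ell(0)+o(1))}.$$

(i) By (8), $|E(x)|\le J|\Omega(x)|/(2\pi xT(x)^2)$. On compact sets disjoint from $i[-Y,Y]$ we have
$$J\,|\Omega(\beta z)/T(\beta z)^2|\le e^{\beta(U(z)+o(1))}.$$
Choose $R>X+Y$ so that $U<-1+\eta$ on $|z|=R$. The last bound gives (i) for $x\le R\beta$. For larger $x$, apply the maximum principle to $z^2\Omega(z)/T(z)^2$, which is analytic in $|z|\ge R\beta$, including infinity.

(ii) By the minimum property of orthogonal polynomials, $\int P(iy)^2W(iy)\,dy\le J$. The bracket in (12) vanishes on $[-Y,Y]$. Applying (11) on short subintervals, we obtain $\beta^{-1}\log|P(i\beta s)|\le\ell(is)+o(1)$ uniformly there.

The function
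$$h(z)=\beta^{-1}\log|P(\beta z)|-\frac n{\kappa\beta}\,\ell(z)$$
is subharmonic off $i[-Y,Y]$, including infinity, where it vanishes. So $h\le o(1)$ everywhere, while its mean over $|z|=2Y$ is nonnegative. It follows that $h\ge-o(1)$ at some point of the arc $|z|=2Y$, $|\arg z|\le\pi/4$. As $h$ is harmonic in the right half-plane, Harnack's inequality gives $h\to0$ locally uniformly there. ∎

**Lemma 4.** *$S(x+2\pi)\le S(x)$ for $10\le x\le\xi_2\beta$.*

*Proof.* Since $F$ is periodic, $S(x+2\pi)/S(x)=E(x+2\pi)/E(x)$. In $\Omega(x+2\pi)/\Omega(x)$, the product over each progression of $\Lambda$, taken over $|\operatorname{Re}a|\le X\beta$, telescopes to a quotient of modulus
$$\frac{X\beta+x+O(1)}{X\beta-x+O(1)}.$$
The remaining factors of $\Pi$ contribute $O(1/x)$ to the logarithm. By (9),
$$\log\frac{S(x+2\pi)}{S(x)}\le2r\log\frac{X\beta+x}{X\beta-x}+\sum_k\log\frac{t_k^2-(x+2\pi)^2}{t_k^2-x^2}-\Theta(x)+\frac Cx,\tag{13}$$
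where $\Theta(x)=2\log[P(x+2\pi)/P(x)]$.

First let $x\le\xi_0\beta$, with $\xi_0<\min(\xi_1,X/2)$ to be chosen. The sum in (13) is negative. So the right side is at most $C_1(x/\beta+1/x)-\Theta(x)$, where $C_1$ does not depend on $\xi_0$. Moreover,
$$\Theta(x)\ge4\pi x\sum_k\frac1{(x+2\pi)^2+y_k^2}.$$
By (10) this is at least $2C_1/x$. Replacing $x+2\pi$ by $2\xi_0\beta$ and differentiating the limit in Lemma 3(ii), we see that it is also at least
$$\frac{4\pi x}\beta\Big(\int\frac{d\mu(s)}{4\xi_0^2+s^2}+o(1)\Big).$$
The integral diverges as $\xi_0\to0$. We fix $\xi_0$ so small that this bound exceeds $2C_1x/\beta$. Averaging the two bounds shows that (13) is nonpositive.

Now let $x=\xi\beta$ with $\xi_0\le\xi\le\xi_2$. The first two terms of (13) converge uniformly to $2\pi L'(\xi)$. By Lemma 3(ii), $\Theta(x)\to4\pi\ell'(\xi)$. The limit of the right side is therefore $2\pi U'(\xi)$, which is negative on $[\xi_0,\xi_2]$. ∎

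*Proof of Theorem 1(a).* By (7) and Lemmas 2–4:

- $g_0\ge e^{-\alpha-C\sqrt\beta}$ on $[0,\pi+1]$;
- $g_0\ge0$ on $[0,\xi_2\beta+\pi]$;
- $|g_0(x)|\le3x^{-2}e^{-(1-2\eta)\beta}$ for $x\ge\xi_1\beta+\pi$.

To correct the tail we use
$$g_1(x)=\frac{x-\pi}{1+(x-\pi)^2}-\frac{x+\pi}{1+(x+\pi)^2}=\frac{2\pi(x^2-\pi^2-1)}{[1+(x-\pi)^2][1+(x+\pi)^2]}.$$
Its $2\pi$-translates sum to zero. It is bounded, positive for $|x|\ge\pi+1$, and asymptotic to $2\pi/x^2$. Since $\alpha=(1-4\eta)\beta$, the even rational function
$$g=g_0+e^{-(1-3\eta)\beta}g_1$$
is nonnegative on $\mathbb R$. It satisfies (2) and has degree at most $2n+C$. Hence $\mathcal N(f)\le\kappa\alpha/(1-4\eta)+C$, and $\eta$ was arbitrary. ∎

## 4 Counting the factors

We now prove part (b). By (2), $g$ must be small on $s$ real lattices, while by (4) it cannot be small on a horizontal line. The next lemma converts these two facts into a count of poles. Its first step is Baernstein's argument [14], adapted to an extra source on the real axis.

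**Lemma 5.** *Let $u$ be continuous in $\mathbb C$, negative outside a compact set, and real-analytic on each horizontal line apart from finitely many points. Put $v=\max(u,0)$, $O=\{x\in\mathbb R:v(x)>0\}$ and $X_0=|O|/2$. Suppose that*
$$\Delta v\ge2\rho\,\mathbf 1_O(x)\,dx\,\delta_0(dy)-2\pi\nu,$$
*where $\rho>0$ and $\nu$ is a finite positive measure with compact support. Then, for all $X,Y>0$ with $X\ge X_0$,*
$$2\pi\|\nu\|\ge\frac2{I_1}\int_{-Y}^Y\max_xv(x+iy)\,\Phi(iy)\,dy+\frac{4\rho}{I_1}\int_0^{X_0}x\Phi(x)\,dx.\tag{14}$$

*Proof.* Let $v^\#$ be the symmetric decreasing rearrangement of $v$ on each horizontal line. It is continuous and has compact support. For $x>0$ put
$$V(x,y)=\sup_{|D|=2x}\int_Dv(t+iy)\,dt=\int_{-x}^xv^\#(t+iy)\,dt,\qquad Q(y)=\pi\int|y-\operatorname{Im}\zeta|\,d\nu(\zeta).$$
The function $V$ is concave in $x$. We claim that $V+Q$ is subharmonic for $x>0$, and that $V+Q-2\rho x|y|$ is subharmonic for $0<x<X_0$.

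Fix a point $(x_*,y_*)$ and a bounded set $D$ attaining the supremum there. By the regularity of $u$ we can take $D$ to contain an interval. The function
$$H(z)=\int_Dv(z+t)\,dt+Q(\operatorname{Im}z)$$
is subharmonic. Indeed, the horizontal convolution of $\nu$ with an indicator is at most $dx$ times the $y$-marginal of $\nu$, that is, at most $\Delta Q/2\pi$. If $y_*=0$ and $x_*<X_0$, then $\overline D\subset O$, so $H-2\rho x_*|\operatorname{Im}z|$ is subharmonic near $iy_*$. This is also true if $y_*\ne0$, since the subtracted term is then locally harmonic.

For small $h>0$, the set $D$ meets every residue class modulo $2h$. Shifting the largest element of each class shows that $|(D+h)\cup(D-h)|\ge2x_*+2h$. Passing to the union and the intersection, and using concavity, we get
$$\int_{D+h}v(t+iy)\,dt+\int_{D-h}v(t+iy)\,dt\le V(x_*+h,y)+V(x_*-h,y).$$
Pair the points $\pm h+iy$ on a small circle about $iy_*$. The mean value inequality for $H$ then gives both claims. In terms of measures,
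$$\Delta V\ge-\Delta Q+4\rho x\,\mathbf 1_{\{x<X_0\}}\,dx\,\delta_0(dy)\qquad(x>0).\tag{15}$$

Define $\Psi(z)=1-I_1^{-1}\operatorname{Re}\int_0^z\Phi$ in the first quadrant, and extend it evenly in $x$ and $y$. It equals $1$ on $i[-Y,Y]$ and $0$ on $\mathbb R\setminus(-X,X)$. It is harmonic elsewhere and tends to $0$ at infinity, so $0\le\Psi\le1$. For $x>0$ we have $-\Psi_x=\operatorname{Re}\Phi/I_1\ge0$. On the vertical segment, $-\Delta\Psi=2\Phi(iy)\,dy/I_1$.

Let $\Psi_\tau$ be the convolution of $\Psi$ with a product of even unimodal mollifiers of width $\tau$. Put $\psi=-\partial_x\Psi_\tau$. It is nonnegative for $x>0$, vanishes at $x=0$, and is $O(|z|^{-2})$ together with its derivatives. We may test (15) against $\psi$. Cutting off at distance $t$ from the imaginary axis produces an error $O(t)$, since $V$ and $\psi$ are both $O(x)$. The cutoff at infinity is harmless, since $V$ is bounded and vanishes for large $|y|$.

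Using $V_x=2v^\#$ and $\int_0^\infty\psi\,dx=\Psi_\tau(iy)\le1$, we find
$$\iint_{\mathbb C}v^\#\Delta\Psi_\tau=\iint_{x>0}V\Delta\psi\ge-2\pi\|\nu\|+4\rho\int_0^{X_0}x\psi(x)\,dx.$$
Let $\tau\to0$, with Fatou's lemma on the right. Since $v^\#$ vanishes on $\mathbb R\setminus(-X,X)$ and $v^\#(iy)=\max_xv(x+iy)$, we obtain (14). ∎

*Proof of Theorem 1(b).* Let $g$ have degree at most $2N$ and satisfy (2). We may assume $N=O(\alpha)$. After replacing $\alpha$ by $(1-o(1))\alpha$, we have $g\le f\le e^{-\alpha}$ on $s$ uniformly separated lattices of step $2\pi$. Put $\tilde g=g-2e^{-\alpha}$. Below, $a$ runs over the zeros and poles of $\tilde g$, of which there are at most $4N$.

*Horizontal lines.* Identity (2) extends to complex arguments. By (4), on a line $\operatorname{Im}z=y\ge y_0$ free of poles,
$$\int_{\mathbb R}g(x+iy)\,e^{-idx}\,dx=2\pi b\,e^{-dy}.$$
Integration by parts bounds the left side by the total variation of $\tilde g$ on the line. The real and imaginary parts of $\tilde g$ on the line are rational functions of $x$ of degree at most $4N$. So this variation is at most $16N\sup_x|\tilde g(x+iy)|$. By symmetry, for almost all $|y|\ge y_0$,
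$$\sup_x|\tilde g(x+iy)|\ge e^{-d|y|}/(CN).\tag{16}$$

*The real axis.* The lattice points divide $\mathbb R$ into cells, and $\tilde g<0$ at their endpoints. Call a cell active if $\tilde g>0$ somewhere in it. An active cell contains at least two zeros of $\tilde g$. On any other cell $|\tilde g|\le2e^{-\alpha}$.

Fix an integer $M\ge2$, on which constants may now depend. Put $\rho=s-1/M$ and
$$u(z)=\frac1{2\pi M}\int_{-\pi M}^{\pi M}\log|\tilde g(z+t)|\,dt+\alpha-2\sqrt\alpha.$$
This function has the regularity required in Lemma 5 and is negative near infinity. Its Laplacian is $2\pi(\nu_0-\nu_\infty)$, where $\nu_0$ and $\nu_\infty$ spread each zero and each pole uniformly over a horizontal segment of length $2\pi M$.

The window $[x-\pi M,x+\pi M]$ contains at least $sM-1$ complete cells. If all of them are active, the part of $\nu_0$ on $\mathbb R$ has density at least $\rho/\pi$ at $x$.

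Suppose instead that one of them is not active. The averages of $\log|t-a|$ over that cell and over the window differ by at most $C/(1+|x-\operatorname{Re}a|)$. Hence $u(x)>0$ forces
$$\sum_a\frac1{1+|x-\operatorname{Re}a|}\ge\frac{\sqrt\alpha}C.$$
The terms with $|x-\operatorname{Re}a|>N$ add up to at most $4$. The other terms have total integral $O(N\log(1+N))$. So such points $x$ form a bounded set $O'$ of measure $o(\alpha)$.

The measure $\Delta v+2\pi\nu_\infty$ is nonnegative, because a maximum of subharmonic functions is subharmonic. It equals $2\pi\nu_0$ on $\{u>0\}$. Thus Lemma 5 applies with
$$\nu=\nu_\infty+\frac\rho\pi\,\mathbf 1_{O'}(x)\,dx\,\delta_0(dy),\qquad\|\nu\|\le2N+o(\alpha).$$

*The count.* Take $X=\max(X_0,\sqrt\alpha)$ and $Y=X\tan\vartheta$, with $\vartheta=\pi\rho/(2(\rho+d))$. Horizontal averaging changes $\log|z-a|$ by at most $\log(1+\pi M/|y-\operatorname{Im}a|)\le C|y-\operatorname{Im}a|^{-1/4}$. So (16) gives, for almost all $|y|\ge y_0$,
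$$\max_xv(x+iy)\ge\alpha-d|y|-C\sqrt\alpha-C\sum_a|y-\operatorname{Im}a|^{-1/4}.$$

We have $\Phi(iy)/I_1\le C(Y^2-y^2)^{-1/2}$. The last sum therefore contributes $O(NY^{-1/4})=o(\alpha)$ to (14). Using only $v\ge0$ for $|y|<y_0$ costs $O(\alpha/Y)=o(\alpha)$. By (5),
$$4\pi N\ge\frac4{I_1}\Big(\alpha I_2-d\vartheta+\rho\int_0^{X_0}x\Phi(x)\,dx\Big)-o(\alpha).$$

If $X=X_0$, the last two terms in the bracket cancel, because $d\vartheta=\rho(\pi/2-\vartheta)$. Otherwise $1/I_1=O(\sqrt\alpha)$ and they contribute $o(\alpha)$. In both cases
$$N\ge\frac{I_2}{\pi I_1}\,\alpha-o(\alpha)=(\kappa(\rho,d)-o(1))\,\alpha.$$
Letting $M\to\infty$ completes the proof. ∎

## 5 Modeling the returns

The ARMA(3,3) benchmark in [1] describes load returns and has $q=p$. For returns it is natural to model the log-load $\Xi_t$ by
$$d\Xi_t=\mathbf c^\top Z_t\,dt+\mathbf b^\top dB_t,\tag{17}$$
with $Z$ as in (1) of dimension $N-1$, so that there are $N$ factors in all. We require $\Xi_t-\Xi_{t-1}$, for integer $t$, to have the given ARMA autocovariances.

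**Theorem 2.** *Keep the assumptions of Theorem 1, but let $q\le p$, $d=p+1-q$ and $\theta(1)\ne0$. Then (a) and (b) hold for the least number of factors in (17).*

*Proof.* The pseudo-spectral density of $\Xi$ is
$$g(x)=x^{-2}\,|\mathbf c^\top(ix-A)^{-1}\Gamma+\mathbf b^\top|^2,$$
which has degree at most $2N$. The requirement is (2) with $f$ replaced by $f^*=f/(4\sin^2(x/2))$. Conversely, let $g\ge0$ be even and rational of degree at most $2N$, vanishing at infinity, with a double pole at $0$ as its only real pole. Factorizing $x^2g$ gives a model (17).

The function $f^*$ satisfies (4) with $d=p+1-q$. Since $\theta(1)\ne0$, it is comparable to $f$ near the limiting zeros, and $\log(1/\min f^*)=\alpha+O(1)$. It remains to account for its real poles.

In Section 4, a cell containing a real pole of $g$ is active and still contains two zeros of $\tilde g$. Nothing else changes.

In Section 3, $F$ acquires double poles at the odd multiples of $\pi$, outside the strip $|\operatorname{Re}z|\le c$. Now $W(x)\cos^2(x/2)$ converges to a positive limit on bounded real intervals. So $W$ behaves as before on $[0,1]$, the function $1/W$ is locally bounded, and $W(x)/W(x+2\pi)$ is bounded on $(0,10]$. These are the only properties of $W$ on the real axis that we used. The only real pole of $g_0$ is the double pole at $0$ coming from $F(z+\pi)$. ∎

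For the sequences of models considered here, a continuous-time model can thus match the ARMA forecasts exactly, at a cost that we have identified. In the ARMA(2,1) example, $N$ factors can bring the moving average root within $e^{-(\pi/2+o(1))N}$ of the unit circle, and no closer. In the construction, all but a bounded number of the factors come from the poles $\pm\pi+iy_k$. They add terms $e^{-|y_kt|}\sin\pi|t|$ to the autocovariance, which vanish at the sampling times.

The results are asymptotic, and we have not fitted these models to load data. For multiple roots, or roots approaching the circle at different logarithmic rates, we obtain the order $\log(1/\varepsilon)$ but not the exact constant.
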